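# A von Kármán–Biot plate model obtained from nonlinear fluid–structure interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a plate of thickness $h$ made of a hyperelastic skeleton whose pores, of size $\varepsilon$, are filled with an incompressible Stokes fluid. The pore walls are a free boundary, and the skeleton has no second-gradient or viscoelastic regularization. For $h^{5/3}\ll\varepsilon\ll h$ and loads of arbitrary size on the von Kármán scale, we prove that the quasi-static problem has a unique classical solution on any given time interval. As $h\to0$, these solutions converge along subsequences to solutions of a von Kármán plate system coupled to transverse Biot diffusion. No stability is assumed, so the plate may buckle or snap. Strain, pressure and fluid strain rate converge strongly at almost every time, and energy is lost only through Darcy flow and at countably many jumps.

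## 1 Introduction

Biot's equations were justified by homogenization of the Stokes system coupled to linearized elasticity; see [9]. Marciniak-Czochra and Mikelić [17] derived the poroelastic plate from the three-dimensional Biot system. Plate models were then obtained directly from the pore scale by Gahn [14] for $\varepsilon\sim h$, and by Bužančić, Hernández-Llanos, Velčić and Žubrinić [7] for $\varepsilon\ll h$. These derivations are linear and keep the pores fixed, so they cannot describe buckling or the coupling of stretching to deflection. Large-deflection poroelastic structures are used in engineering [8], where the equations are postulated. Avalos, Richard and Webster [4] add a cubic elastic force to the linear plate and point to the need for a nonlinear poroelastic plate theory.

For dry plates, the von Kármán energy was derived by Friesecke, James and Müller [13], convergence of equilibria was proved by Müller and Pakzad [18], and the homogenized theory is due to Neukamm and Velčić [19]. Dissipative evolutions were treated in [11, 5] for second-grade Kelvin–Voigt materials. Both regularizations also underlie the variational approach to nonlinear fluid–structure interaction in [6]. We know of no earlier derivation of a nonlinear poroelastic plate from the pore scale.

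This paper gives such a derivation. The unknowns of the limit model are the in-plane displacement $\mathfrak a$, the deflection $\mathfrak b$ and the pore pressure $p$. With

$$E(\mathfrak a,\mathfrak b)=e(\mathfrak a)+\tfrac12\nabla\mathfrak b\otimes\nabla\mathfrak b-x_3\nabla^2\mathfrak b,\qquad \mathsf S=\mathbb A^{\rm hom}E-p\,\mathbb B,$$

it reads

$$\begin{gathered}
-\operatorname{div}\int_I\mathsf S\,dx_3=f_*,\qquad -\operatorname{div}\operatorname{div}\int_Ix_3\mathsf S\,dx_3-\operatorname{div}\Big(\int_I\mathsf S\,dx_3\,\nabla\mathfrak b\Big)=f_3,\\
\partial_t(Mp+\mathbb B:E)=K\partial_{33}p,\qquad \partial_3p=0\ \text{ at }x_3=\pm\tfrac12 .
\end{gathered}\tag{1.1}$$

Its linearization is the quasi-static model of [7] for one type of cell.

The main results are the following. Theorem 2.7 gives existence and uniqueness for the free boundary problem on the whole time interval. Theorem 3.4 gives the limit model, strong convergence and the energy balance. Theorem 3.9 shows that the whole family converges as long as the plate is stable under undrained perturbations. Section 2 treats the microscopic problem, Section 3 treats the limit, and the appendices contain linear auxiliary results.

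### 1.1 Techniques and novelties

*Existence.* With the pore size as unit of length, the total elastic energy is of order $h^5/\varepsilon^3$. For $\varepsilon\gg h^{5/3}$ the problem therefore has small energy, although the plate may be far into the buckled regime. We prove that small energy controls the $H^3$ norm in every cell, uniformly in time and in the size of the slab. The proof uses a separate moving frame for each cell and the damping of short interface waves by the fluid.

*In-plane oscillations.* The limit model gives no control of the in-plane derivatives of the pressure, and the energy gives no uniform bound on $\partial_t\mathfrak b$. We therefore pass to the limit at frozen times. We exclude oscillations of the fluid content through an identity that links the defect of the elastic energy to the time-integrated flux.

*Oscillations in time.* For a given fluid content the plate may have many equilibria, and the limit of the product $\nabla\mathfrak b\otimes\nabla\mathfrak b$ could be lost by rapid switching between them. We handle this with a chain rule along arbitrary families of critical points, deduced from the Łojasiewicz–Simon inequality, and with De Giorgi's splitting of the dissipation (compare [20]). The resulting energy balance is analogous to the one found by Agostiniani, Rossi and Savaré [2, 3] for singularly perturbed gradient flows.

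The geometric setting, the cell problems and the linear two-scale compactness come from [7]. The rigidity estimates come from [12, 13], and the plate test functions are those of [18].

### 1.2 Notation

We set $\omega=\mathbb R^2/\mathbb Z^2$, $I=(-\frac12,\frac12)$, $\Omega=\omega\times I$, $\Omega^h=\omega\times hI$, $Y=(0,1)^3$ and $\mathcal Y=\mathbb R^3/\mathbb Z^3$. We write $x=(\hat x,x_3)$, $\psi_*=(\psi_1,\psi_2)$, $e(\psi)=\operatorname{sym}\nabla\psi$ and $a\odot b=\operatorname{sym}(a\otimes b)$. The identity matrix is $\mathbb I$, and $\iota$ extends a $2\times2$ matrix by zero to a $3\times3$ matrix.

We abbreviate $\int^h=h^{-1}\int_{\Omega^h}$. Norms on $\Omega^h$ refer to this measure, and $\|\cdot\|$ is an $L^2$ norm. Fields defined in one phase are extended by zero unless stated otherwise. The unfolding operator

$$\mathcal Tg(x,y)=g\big(\varepsilon\lfloor(\hat x,hx_3)/\varepsilon\rfloor+\varepsilon y\big)$$

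is an isometry from $L^2(\Omega^h)$ into $L^2(\Omega\times Y)$. For a vector field $\psi$ on $\Omega^h$, we denote by $\psi^\flat$ the field $(h^{-2}\psi_*,h^{-1}\psi_3)(\hat x,hx_3)$ on $\Omega$, minus its mean. Finally,

$$H=\dot H^1(\omega;\mathbb R^2)\times\dot H^2(\omega),\qquad V=L^2(\omega;H^1(I)),$$

where the dot means zero mean. Elements of $H$ are written $z=(\mathfrak a,\mathfrak b)$. Constants are independent of $h$ and $\varepsilon$ unless stated otherwise.

## 2 Setting of the problem

### 2.1 Geometry and material assumptions

Let $1/h\in\mathbb N$, and let $N=h/\varepsilon\ge6$ be an even integer. Then $\Omega^h$ is tiled by the cells $\varepsilon(k+Y)$, $k\in\mathbb Z^3$. Fix open sets $Y_f,Y_f^+,Y_f^-\subset Y$ and put $Y_s=Y\setminus\overline{Y_f}$. The pore space $\Omega^h_f$ is obtained by gluing copies of $Y_f^\pm$ in the top and bottom layers of cells and copies of $Y_f$ in all other cells. The skeleton is $\Omega^h_s=\Omega^h\setminus\overline{\Omega_f^h}$. The interface is $\Gamma^h=\partial\Omega_f^h$, and $\chi_f,\chi_s$ are the characteristic functions of the two phases.

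**Assumption 2.1.** For every $N$, the interface is a smooth surface disjoint from the faces $\{x_3=\pm h/2\}$. In every rectangular box of cells of $\mathbb R^2\times hI$, both phases are connected Lipschitz domains. In no cell is the interface contained in a plane.

An example is a lattice of three orthogonal families of tubes with smooth junctions, closed off near the faces.

The stored energy $W$ is smooth near $SO(3)$, frame indifferent, zero on $SO(3)$, and satisfies $W\ge c\operatorname{dist}^2(\cdot,SO(3))$ there. Thus, for a tensor $\mathbb A$ that is positive definite on symmetric matrices and $\mathsf E=\frac12(F^TF-\mathbb I)$,

$$W(F)=\tfrac12\mathbb A\mathsf E:\mathsf E+O(|\mathsf E|^3),\qquad F^{-1}DW(F)=\mathbb A\mathsf E+O(|\mathsf E|^2).\tag{2.1}$$

Fix $T>0$ and $f\in C^1([0,T];C^1(\omega;\mathbb R^3))$ with $f(0)=0$ and $\int_\omega f(t)=0$. The skeleton carries the dead load

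$$f^h=|Y_s|^{-1}\chi_s\,\big(h^2(f-m^h)_*,\;h^3(f-m^h)_3\big).\tag{2.2}$$

Here $m^h(t)$ is the mean of $f(t)$ over $\Omega^h_s$, and $m^h\to0$ in $C^1[0,T]$. The viscosity is $\mu=\varepsilon^2/h^2$, as in [7].

### 2.2 The microscopic equations

Let $\Phi=\mathrm{id}+u$ be the deformation of the skeleton, with $u$ periodic in $\hat x$. The fluid solves the Stokes equations in the deformed pores. We pull these back by an extension of $\Phi$ to $\Omega_f^h$, fixed in Lemma 2.2 and again denoted by $\Phi$. Put $J=\det\nabla\Phi$ and $e_\Phi(v)=\operatorname{sym}(\nabla v\,\nabla\Phi^{-1})$. The deformation, the fluid velocity $v$ and the pressure $\pi$ satisfy

$$\begin{aligned}
&-\operatorname{div}P_s=f^h,\quad P_s=DW(\nabla\Phi)&&\text{in }\Omega_s^h,\\
&\operatorname{div}P_f=0,\quad \operatorname{cof}\nabla\Phi:\nabla v=0,\quad P_f=(2\mu e_\Phi(v)-\pi\mathbb I)\operatorname{cof}\nabla\Phi&&\text{in }\Omega_f^h,\\
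&v=\partial_t\Phi,\quad P_fn=P_sn&&\text{on }\Gamma^h,\\
&P_se_3=0\ \text{ on the faces},\qquad \Phi(0)=\mathrm{id}.
\end{aligned}\tag{2.3}$$

Translations are fixed by requiring $\int_{\Gamma^h}u=0$. A *classical solution* is one with $u\in C^1_tH^3(\Omega_s^h)$ and $(v,\pi)\in C_t(H^3\times H^2)(\Omega^h_f)$. It satisfies

$$\int^h(P_s+P_f):\nabla\psi=\int^hf^h\cdot\psi\qquad\forall\psi\in H^1(\Omega^h;\mathbb R^3).\tag{2.4}$$

**Pore units.** Measure lengths in units of $\varepsilon$ and time in units of $\mu$. Then (2.3) keeps its form, with viscosity $1$ and load $\tilde f=\varepsilon f^h$, on a slab $D$ of thickness $N$ with phases $D_s,D_f$ and interface $\Gamma$. For a unit cell $Q$, let $Q^*$ be the box of all cells of $D$ that touch $Q$. Subscripts $s,f$ denote intersections with the phases. Only finitely many shapes occur up to translation. In pore units we define

$$\begin{aligned}
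[\![\Phi]\!]&=\sup_Q\Big(\|\operatorname{dist}(\nabla\Phi,SO(3))\|_{L^2(Q_s)}+\|\nabla^2\Phi\|_{H^1(Q_s)}\Big),\\
\eta^h&=\sup_{t,Q}\Big(\|\nabla\Phi-\mathbb I\|_{H^2(Q_s)}+\|\nabla\Phi-\mathbb I\|_{H^2(Q_f)}\Big).
\end{aligned}\tag{2.5}$$

The first quantity is frame indifferent. The next two lemmas are stated in pore units.

**Lemma 2.2.** There is a linear extension operator $\mathcal P$ from $\Gamma$ to $D_f$ that acts componentwise, preserves affine functions and commutes with horizontal lattice translations. For $k\in\{1,3\}$ it satisfies

$$\|\mathcal P(\psi|_\Gamma)\|_{H^k(Q_f)}\le C\|\psi\|_{H^k(Q^*_i)},\qquad i\in\{s,f\}.\tag{2.6}$$

*Proof.* Let $\mathcal P_0$ be the usual lifting of traces, built from a lattice-invariant family of charts of diameter less than $1/4$. Let $l_Q$ be the $L^2(\Gamma\cap Q)$-projection onto affine functions, which is well defined by Assumption 2.1. Take a smooth lattice-invariant partition of unity $\theta_Q$, with $\theta_Q$ supported within distance $1/4$ of $Q$. Then

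$$\mathcal P\psi=\mathcal P_0\psi+\sum_Q\theta_Q\,(l_Q\psi-\mathcal P_0l_Q\psi)$$

has all the stated properties. ∎

From now on $\Phi=\mathcal P(\Phi|_\Gamma)$ in the pores. The physical solution does not depend on this choice.

**Lemma 2.3 (local frames).** There is $\delta_0>0$ with the following property. Let $(\Phi,v,\pi)$ be a classical solution with $[\![\Phi(t)]\!]\le\delta_0$, and let $Q$ be a cell. Then there is a $C^1$ family of rigid motions $y\mapsto a(t)+R(t)y$ such that, with

$$\hat u=R^T(\Phi-a)-\mathrm{id},\qquad \hat v=R^T\big(v-\dot a-\dot RR^T(\Phi-a)\big),$$

the triple $(\mathrm{id}+\hat u,\hat v,\pi)$ solves (2.3) with load $R^T\tilde f$. Moreover, with $d_Q=\|\operatorname{dist}(\nabla\Phi,SO(3))\|_{L^2(Q^*_s)}$:

1. $\|\hat u\|_{H^1(Q_s^*)}+\|\hat u\|_{H^1(Q_f)}\le Cd_Q$ and $\|\hat u\|_{H^3(Q^*_s)}+\|\hat u\|_{H^3(Q^*_f)}\le C[\![\Phi]\!]$;
2. $\|\hat v\|_{H^{k+1}(Q_f^*)}\le C\|e_\Phi(v)\|_{H^k(Q_f^*)}$ for $k\in\{0,2\}$;
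3. $\|v-\partial_t\Phi\|_{H^1(Q_f)}\le C\|e_\Phi(v)\|_{L^2(Q_f^*)}$;
4. $\|\pi\|_{L^2(Q_f^*)}\le C\big(d_Q+\|e_\Phi(v)\|_{L^2(Q_f^*)}+\|\tilde f\|_{L^2(Q_s^*)}\big)$.

*Proof.* We use the rigidity theorem of [12]: on a bounded Lipschitz domain, a map is $H^1$-close to one rigid motion, with error at most $C\|\operatorname{dist}(\nabla\Phi,SO(3))\|_{L^2}$.

Choose $(a,R)$ as the rigid motion nearest to $\Phi$ in $L^2(\Gamma\cap Q)$. For small $\delta_0$ it is unique and depends smoothly on $\Phi$. It differs from the motion given by the rigidity theorem by at most $Cd_Q$, because $L^2(\Gamma\cap Q)$ is a norm on affine maps. Applying the theorem on $Q_s^*$ and on $(Q^*)^*_s$, and using (2.6), we obtain 1.

The equations are invariant, since $e_\Phi(v)=R\,e_{\mathrm{id}+\hat u}(\hat v)R^T$ and $\hat v=\partial_t\hat u$ on $\Gamma$.

By the choice of frame, $\hat u$ is orthogonal in $L^2(\Gamma\cap Q)$ to all infinitesimal rigid motions. Hence so is $\hat v$. Korn's inequality, and the fact that $\nabla^2\hat v$ is a linear expression in $\nabla e(\hat v)$, give

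$$\|\hat v\|_{H^{k+1}}\le C\|e(\hat v)\|_{H^k}\le C\|e_\Phi(v)\|_{H^k}+C\delta_0\|\hat v\|_{H^{k+1}}.$$

This proves 2. Since $\mathcal P$ reproduces constants and $\Phi$, we have $v-\partial_t\Phi=v-\mathcal Pv=R(\hat v-\mathcal P\hat v)$, which gives 3.

For 4, take $\psi\in H_0^1(Q^*)$ whose divergence is $\pi$ in $Q_f^*$ and constant in $Q_s^*$, with $\|\psi\|_{H^1}\le C\|\pi\|_{L^2(Q_f^*)}$. Insert it in the weak form of the transformed system and use $|\operatorname{cof}(\mathbb I+\nabla\hat u)-\mathbb I|\le C\delta_0$. ∎

### 2.3 A priori estimates

In the original units, define

$$\mathcal E^h=h^{-4}\!\int^h\!\chi_sW(\nabla\Phi),\qquad \mathcal D^h=2\mu h^{-4}\!\int^h\!J|e_\Phi(v)|^2,$$

$$L^h=h^{-4}\!\int^h\!f^h\cdot u,\qquad L_1^h=h^{-4}\!\int^h\!\partial_tf^h\cdot u,\qquad \mathcal F^h=\mathcal E^h-L^h.$$

Testing (2.4) with the field equal to $\partial_t\Phi$ in the skeleton and to $v$ in the pores gives

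$$\frac{d}{dt}\mathcal F^h+\mathcal D^h=-L_1^h,\qquad\mathcal F^h(0)=0.\tag{2.7}$$

**Proposition 2.4.** Let a classical solution satisfy $[\![\Phi]\!]\le\delta_0$ on $[0,T_1]\subset[0,T]$. Then

$$\sup_t\ h^{-4}\Big(\|\operatorname{dist}(\nabla\Phi,SO(3))\|^2+\|e(u)\|^2\Big)+\int_0^{T_1}\mathcal D^h\,dt\le C_f,\tag{2.8}$$

where $C_f$ depends only on $\int_0^{T_1}\|\partial_tf\|_{L^\infty}dt$ and tends to zero with it. Moreover, for each $t$ there is $R_h\in H^1(\omega;\mathbb R^{3\times3})$ with

$$\|\nabla\Phi-R_h\|\le Ch^2,\quad\|R_h-\mathbb I\|_{H^1}\le Ch,\quad\|R_h-\mathbb I\|_{L^\infty}\le Ch^{1/2}.\tag{2.9}$$

*Proof.* Put $d=\|\operatorname{dist}(\nabla\Phi,SO(3))\|$, the norm being taken over all of $\Omega^h$. By Lemma 2.3, $\nabla\Phi$ is bounded and $d\le Ch^2(\mathcal E^h)^{1/2}$. Let $R_h$ be the vertical average of $\nabla\Phi$, mollified in $\hat x$ at scale $h$. Rigidity on boxes of size $h$ gives, as in [13],

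$$\|\nabla\Phi-R_h\|+h\|\nabla R_h\|\le Cd .$$

Let $\mathsf E=e(u)+\frac12\nabla u^T\nabla u$, so that $\|\mathsf E\|\le Cd$. By periodicity, $\|\partial_\alpha u\|^2=2\int^h\mathsf E_{\alpha\alpha}\le Cd$ for $\alpha=1,2$. The third column of a rotation is the cross product of the first two, so $\|\nabla u\|\le Cd^{1/2}$. Ladyzhenskaya's inequality on $\omega$ now yields

$$\|\nabla u\|_{L^4}^2\le C\|\nabla\Phi-R_h\|+C\|R_h-\mathbb I\|\,\|R_h-\mathbb I\|_{H^1}\le C\big(d+h^{-1}d^{3/2}\big).$$

Hence $h^{-2}\|e(u)\|\le C\big((\mathcal E^h)^{1/2}+(\mathcal E^h)^{3/4}\big)$.

By Korn's inequality (Lemma B.1) and $\int^hf^h=0$, the same expression bounds $|L^h|$ and $|L_1^h|$, up to the factors $\|f\|_{L^\infty}$ and $\|\partial_tf\|_{L^\infty}$. Both exponents are smaller than $1$, so integration of (2.7) proves (2.8). The first two bounds in (2.9) follow. The last one is Young's inequality, $\|R_h-\mathbb I\|_{L^\infty}\le Ch^{-1/2}\|\nabla u\|_{L^4}$. ∎

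The next estimate is the key to global existence.

**Proposition 2.5.** After decreasing $\delta_0$, the following holds in pore units. If a classical solution satisfies $[\![\Phi]\!]\le\delta_0$ on $[0,T_1]$, then $\sup_t[\![\Phi(t)]\!]\le Cm$, where

$$m=\sup_t\Big(\|\operatorname{dist}(\nabla\Phi,SO(3))\|_{L^2(D_s)}+\sup_Q\|\tilde f\|_{H^1(Q_s)}\Big)+\|e_\Phi(v)\|_{L^2((0,T_1)\times D_f)}.$$

The constant does not depend on $T_1$ or on the dimensions of $D$.

*Proof.* With the weighted time norm $\langle\!\langle\cdot\rangle\!\rangle$ of Lemma A.1, put

$$A=\sup_t[\![\Phi(t)]\!]+\sup_Q\big\langle\!\big\langle\|e_\Phi(v)\|_{H^2(Q_f)}+\|\pi\|_{H^2(Q_f)}\big\rangle\!\big\rangle .$$

This number is finite. Fix $Q$ and pass to its local frame. Since $H^2$ is an algebra, on $Q^*$ we have

$$P_s=\mathbb Ae(\hat u)+n_s,\qquad P_f=2e(\hat v)-\pi\mathbb I+n_f,\qquad\operatorname{div}\hat v=n_d,$$

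with

$$\|n_s\|_{H^2}\le C\delta_0\|\hat u\|_{H^3},\qquad\|n_f\|_{H^2}+\|n_d\|_{H^2}\le C\delta_0\big(\|\hat v\|_{H^3}+\|\pi\|_{H^2}\big).$$

Let $\theta$ be a cut-off equal to $1$ on $Q$ and vanishing near the part of $\partial Q^*$ that lies inside $D$. The box $Q^*$ is a translate of a box in the model slab of Appendix A. There $(\theta\hat u,\theta\hat v,\theta\pi)$ solves (A.1), and the kinematic condition remains exact. The data consist of the load, the nonlinear terms above, and terms bounded by $\|\hat u\|_{H^2}+\|\hat v\|_{H^2}+\|\pi\|_{H^1}$.

For any $\kappa>0$, interpolation therefore gives, with all norms taken in $Q^*$,

$$\begin{aligned}
\mathfrak d_s&\le C(\delta_0+\kappa)\|\hat u\|_{H^3}+C_\kappa\big(\|\hat u\|_{H^1}+\|\tilde f\|_{H^1}\big),\\
\mathfrak d&\le C\mathfrak d_s+C(\delta_0+\kappa)\big(\|\hat u\|_{H^3}+\|\hat v\|_{H^3}+\|\pi\|_{H^2}\big)+C_\kappa\big(\|\hat u\|_{H^1}+\|\hat v\|_{H^1}+\|\pi\|_{L^2}\big).
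\end{aligned}$$

By Lemma 2.3, $\sup_t\mathfrak d_s+\langle\!\langle\mathfrak d\rangle\!\rangle\le C(\delta_0+\kappa)A+C_\kappa m$. Apply Lemma A.1 and take the supremum over $Q$. This gives $A\le C(\delta_0+\kappa)A+C_\kappa m$, and we choose $\kappa$ and $\delta_0$ small. ∎

### 2.4 Global existence

**Lemma 2.6.** Fix $h$ and $\varepsilon$. For small $\delta_0$, independent of $h$ and $\varepsilon$, problem (2.3) has a unique maximal classical solution with $[\![\Phi]\!]<\delta_0$. If $\sup_t[\![\Phi]\!]\le\delta_0/2$, this solution exists on $[0,T]$.

*Proof.* We work in pore units and write the problem as an ordinary differential equation for $\varphi=u|_\Gamma\in H^{5/2}(\Gamma)$. Let $[\![\Phi]\!]<\delta_0$. On every $Q^*$, and in each phase, $\nabla\Phi$ is $C\delta_0$-close in $H^2$ to a constant rotation.

*The skeleton.* The map $u\mapsto(-\operatorname{div}P_s,\ P_se_3|_{\rm faces},\ u|_\Gamma)$ is smooth from $H^3$ to $H^1\times H^{3/2}\times H^{5/2}$. Its linearization is coercive on fields vanishing on $\Gamma$, by Korn's inequality in each $Q_s$. The $H^3$ estimate follows from the constant-coefficient estimates of [1] by localization and perturbation. Approximating $\Phi$ by smooth maps then gives $H^3$ solvability. By the implicit function theorem, near any solution the solid equations determine $u$ as a $C^1$ function of $(t,\varphi)$.

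*The fluid.* Given $\Phi$, solve the Stokes equations with traction $P_sn$ on $\Gamma$ and with $\int_\Gamma v=0$. If $e_\Phi(v)=0$, then $v=b+W_0\Phi$ with $W_0$ skew, and periodicity forces $W_0=0$. So Korn's inequality holds, and the only compatibility condition is $\int_\Gamma P_sn=0$. This holds because the load has zero mean. As above, the solution belongs to $H^3\times H^2$ and depends smoothly on $\Phi$.

Thus $\partial_t\varphi=v|_\Gamma$ is an ordinary differential equation with a $C^1$ right-hand side. It is solved by starting from $u=0$, which is an equilibrium for $f(0)=0$.

The normalized maps with $[\![\Phi]\!]\le\delta_0/2$ form a compact set in $C^1$ on each phase. Hence, for fixed $h$ and $\varepsilon$, the inverses of both linear problems are uniformly bounded on this set. Then $\partial_tu$ is bounded in $H^3$, so $u(t)$ has a limit at the end of its interval of existence, and the solution can be continued. ∎

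**Theorem 2.7.** Put $\delta=h^{5/2}\varepsilon^{-3/2}$. For every $T$ and $f$ as above there are $\delta_1,C>0$ such that, for $\delta\le\delta_1$, problem (2.3) has a unique classical solution on $[0,T]$. It satisfies

$$\eta^h\le C(\delta+h^{1/2}).$$

In particular, $\Phi(t)$ is bi-Lipschitz onto its image, and the pores never close.

*Proof.* In pore units, (2.8) says that the elastic energy and the total dissipation are at most $C\delta^2$. The load is at most $C\varepsilon h^2\le C\delta$ in $C^1$. Hence $m\le C\delta$, and Proposition 2.5 gives $[\![\Phi]\!]\le C\delta\le\delta_0/2$. Lemma 2.6 yields existence on $[0,T]$. Any other classical solution coincides with this one, by continuity and local uniqueness.

By (2.9), $\|\nabla\Phi-R_h\|_{L^2(D)}\le C\delta$ and $|R_h-\mathbb I|\le Ch^{1/2}$. Together with Lemma 2.3(1), this gives the bound on $\eta^h$. Since $h\le\delta$, we have $\|\nabla\Phi-\mathbb I\|_{L^\infty}\le1/2$ for small $\delta_1$, which proves the last claim. ∎

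## 3 The quasi-static limit

Throughout this section $h\to0$, $\varepsilon/h\to0$, and $(\Phi^h,v^h,\pi^h)$ are classical solutions on $[0,T]$ with $\eta^h\to0$. By Theorem 2.7, such solutions exist whenever $\varepsilon\gg h^{5/3}$. We omit the index $h$ on $\Phi,u,v,\pi$.

### 3.1 Compactness result

The scaled strain, pressure, strain rate and fluid content are

$$G^h=\frac{\nabla\Phi^T\nabla\Phi-\mathbb I}{2h^2},\qquad p^h=\frac\pi{h^2},\qquad X^h=\frac\varepsilon{h^3}e_\Phi(v),\qquad\zeta^h=\chi_f\frac{J-1}{h^2}.$$

We also introduce the relative flux and two time-integrated quantities:

$$q^h=\chi_f\,h^{-3}J\nabla\Phi^{-1}(v-\partial_t\Phi),\qquad w^h=\int_0^tq^h,\qquad Z^h=\frac\varepsilon h\chi_fG^h+\varepsilon e(w^h).$$

We have $\mathcal D^h=2\int^hJ|X^h|^2$. By (2.8), $G^h$ is bounded in $L^\infty_tL^2$ and $X^h$ is bounded in $L^2_tL^2$.

**Lemma 3.1.** At every time,

$$\begin{gathered}
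\zeta^h=-h\operatorname{div}w^h,\qquad\|\zeta^h-\chi_f\operatorname{tr}G^h\|\le C\eta^h,\\
\|q^h\|+\varepsilon\|\nabla q^h\|\le C\|X^h\|,\qquad\|\partial_tZ^h-X^h\|\le C\eta^h\|X^h\|.
\end{gathered}\tag{3.1}$$

For $\xi\in H^1_0(\Omega_f^h;\mathbb R^3)$, the field $\psi_\xi=J^{-1}\nabla\Phi\,\xi$ satisfies

$$\operatorname{cof}\nabla\Phi:\nabla\psi_\xi=\operatorname{div}\xi,\qquad\|e_\Phi(\psi_\xi)-e(\xi)\|\le C\eta^h\|\nabla\xi\|.\tag{3.2}$$

*Proof.* The identity in (3.2) is Piola's identity. The estimate follows cell by cell, from Poincaré's inequality and from $\|g\xi\|_{H^1}\le C\|g\|_{H^2}\|\xi\|_{H^1}$ in pore units. The same product estimate and Lemma 2.3(3) give the bound on $q^h$, which vanishes on $\Gamma^h$.

In the pores $v=\partial_t\Phi+h^3\psi_{q^h}$. Incompressibility therefore reads $\partial_tJ+h^3\operatorname{div}q^h=0$, which is the first identity in (3.1) after integration in time. The second claim follows from $J^2=\det(\mathbb I+2h^2G^h)$ and $h^2|G^h|\le C\eta^h$. Finally, in the pores,

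$$X^h=\frac\varepsilon h\nabla\Phi^{-T}\partial_tG^h\,\nabla\Phi^{-1}+\varepsilon e_\Phi(\psi_{q^h}).$$

This gives first $\frac\varepsilon h\|\chi_f\partial_tG^h\|\le C\|X^h\|$, and then the last estimate. ∎

Let $\mathcal W=\{\tau\in H^1(\mathcal Y;\mathbb R^3):\tau=0\text{ in }Y_s,\ \operatorname{div}\tau=0\}$, and put $\mathsf A(\mathfrak b)=e_3\otimes\nabla\mathfrak b-\nabla\mathfrak b\otimes e_3$.

**Proposition 3.2.** There is a subsequence with the following properties.

(i) The energies converge, $\mathcal F^h(t)\to\mathcal F_*(t)$ for every $t$, and $\mathcal F_*$ has bounded variation. There is $w\in H^1(0,T;L^2(\Omega;\mathcal W))$ with $w(0)=0$ such that, with $Z=e_y(w)$,

$$\mathcal TZ^h\rightharpoonup Z\ \text{ in }H^1(0,T;L^2),\qquad\mathcal TX^h\rightharpoonup\partial_tZ\ \text{ in }L^2(0,T;L^2).$$

Whenever $t_h\to t$, we have $\zeta^h(t_h,\hat x,hx_3)\rightharpoonup\zeta(t)$ in $L^2(\Omega)$, where

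$$\int_\Omega\zeta(t)\varphi=\int_\Omega\bar w(t)\,\partial_3\varphi\quad\forall\varphi\in V,\qquad\bar w=\int_Yw_3\,dy.\tag{3.3}$$

(ii) Whenever $t_h\to t$, every subsequence has a further subsequence along which, at the times $t_h$,

$$u^\flat\to(\mathfrak a-x_3\nabla\mathfrak b,\mathfrak b)\ \text{ in }L^2(\Omega),\qquad h^{-1}\nabla u(\hat x,hx_3)\to\mathsf A(\mathfrak b)\ \text{ in }L^4(\Omega),\tag{3.4}$$

$$\mathcal TG^h\rightharpoonup G=\iota(E(z))+g\odot e_3+e_y(\chi),\qquad\int_{Y_f}\operatorname{tr}G\,dy=\zeta(t).\tag{3.5}$$

Here $\|z\|_H\le C_0:=CC_f^{1/2}$, $g\in L^2(\Omega;\mathbb R^3)$ and $\chi\in L^2(\Omega;H^1(\mathcal Y;\mathbb R^3))$. Moreover, $L^h\to\int_\omega f(t)\cdot z$ and $L_1^h\to\int_\omega\partial_tf(t)\cdot z$.

*Proof.* (i) The claim on the energies follows from (2.7) and Helly's theorem. By (3.1), $\mathcal Tw^h$ is bounded in $H^1(0,T;L^2(\Omega;H^1(Y)))$. Its weak limit $w$ is periodic in $y$ by Lemma B.1, and it vanishes in $Y_s$. It is divergence free because $\varepsilon\operatorname{div}w^h=-\frac\varepsilon h\zeta^h\to0$. The limits of $Z^h$ and $X^h$ follow from (3.1). Testing $\zeta^h=-h\operatorname{div}w^h$ with $\varphi(\hat x,x_3/h)$, $\varphi\in C^1(\overline\Omega)$, gives (3.3). Varying times are allowed because $w^h$ is equicontinuous in $t$.

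(ii) Lemma B.1 gives the first limit in (3.4) and the limit of $h^{-2}\mathcal Te(u)$. By (2.9), $(R_h-\mathbb I)/h$ is precompact in $L^4(\omega)$, and

$$h^{-2}\|\nabla\Phi-R_h\|_{L^4}^2\le C\|\nabla\Phi-R_h\|_{L^\infty}\le C\eta^h\to0.$$

So $\nabla u/h$ is precompact in $L^4$. Its limit is skew, has vanishing in-plane block, and has the entries $\partial_\alpha\mathfrak b$ in its last row. It therefore equals $\mathsf A(\mathfrak b)$. Now

$$G^h=h^{-2}e(u)+\tfrac12h^{-2}\nabla u^T\nabla u,\qquad\mathsf A(\mathfrak b)^T\mathsf A(\theta)=\iota(\nabla\mathfrak b\otimes\nabla\theta)+(\nabla\mathfrak b\cdot\nabla\theta)\,e_3\otimes e_3 .$$

This proves the first part of (3.5), and the second part follows from (3.1). The limits of the loads follow from (3.4), since $f$ does not depend on $x_3$. ∎

We fix this subsequence and put $j=\partial_t\bar w\in L^2((0,T)\times\Omega)$.

### 3.2 Effective tensors

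For $A\in\mathbb R^{2\times2}_{\rm sym}$ and $\zeta\in\mathbb R$, define

$$\mathcal Q(A,\zeta)=\min\Big\{\frac12\int_{Y_s}\mathbb AG:G\ :\ G=\iota(A)+g\odot e_3+e_y(\chi),\ \int_{Y_f}\operatorname{tr}G=\zeta\Big\},\tag{3.6}$$

where $g\in\mathbb R^3$ and $\chi\in H^1(\mathcal Y;\mathbb R^3)$. The periodic skeleton is connected. By Korn's inequality, the integral therefore controls $A$, $g$ and $\chi|_{Y_s}$ up to a constant, and hence it also controls $\zeta=|Y_f|(\operatorname{tr}A+g_3)-\int_{Y_s}\operatorname{div}\chi$.

So the minimizer $G[A,\zeta]$ is unique in $Y_s$, and $\mathcal Q$ is a positive definite quadratic form. Completing the square defines $\mathbb A^{\rm hom}>0$, $M>0$ and $\mathbb B\in\mathbb R^{2\times2}_{\rm sym}$:

$$\mathcal Q(A,\zeta)=\frac12\mathbb A^{\rm hom}A:A+\frac1{2M}(\zeta-\mathbb B:A)^2.\tag{3.7}$$

Suppose that $G$ is admissible in (3.6) and that, for some $p\in\mathbb R$, the stress $\sigma=\chi_{Y_s}\mathbb AG-\chi_{Y_f}p\mathbb I$ satisfies

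$$\int_Y\sigma:\big(g'\odot e_3+e_y(\chi')\big)=0\qquad\forall g',\chi'.\tag{3.8}$$

By convexity, $G$ is then the minimizer, $p=\partial_\zeta\mathcal Q=(\zeta-\mathbb B:A)/M$, and the in-plane block of $\int_Y\sigma$ equals $\partial_A\mathcal Q=\mathbb A^{\rm hom}A-p\mathbb B$.

Let $\tau_0\in\mathcal W$ solve $2\int_Ye_y(\tau_0):e_y(\tau)=\int_Y\tau_3$ for all $\tau\in\mathcal W$, and put

$$K=\int_Y\tau_{0,3}=2\int_Y|e_y(\tau_0)|^2 .$$

The periodic pore space contains a curve joining some point $y$ to $y+e_3$. Mollifying its tangent measure gives $\tau\in\mathcal W$ with $\int_Y\tau_3=1$, so $K>0$.

### 3.3 Limit equations

**Definition 3.3.** A *weak solution* of (1.1) is a pair $z\in L^\infty(0,T;H)$, $p\in L^2(0,T;V)$ such that $\zeta=Mp+\mathbb B:E(z)$ belongs to $H^1(0,T;V')$, $\zeta(0)=0$, and for almost every $t$

$$\int_\Omega\big(\mathbb A^{\rm hom}E(z)-p\mathbb B\big):\big(e(\theta_*)+\nabla\mathfrak b\odot\nabla\theta_3-x_3\nabla^2\theta_3\big)=\int_\omega f\cdot\theta\quad\forall\theta\in H,\tag{3.9}$$

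$$\langle\partial_t\zeta,\varphi\rangle+K\int_\Omega\partial_3p\,\partial_3\varphi=0\quad\forall\varphi\in V.\tag{3.10}$$

With $\zeta$ from Proposition 3.2, define

$$\mathcal F(t,z)=\int_\Omega\mathcal Q(E(z),\zeta(t))-\int_\omega f(t)\cdot z .$$

**Theorem 3.4.** Along a subsequence, the following statements hold.

(i) For almost every $t$, every further subsequence has a subsequence along which (3.4) holds for some $z\in H$, and

$$\mathcal T(\chi_sG^h)\to\chi_{Y_s}G[E(z),\zeta],\qquad\mathcal Tp^h\to\chi_{Y_f}p,\qquad\mathcal TX^h\to-\partial_3p\;e_y(\tau_0)\tag{3.11}$$

strongly in $L^2(\Omega\times Y)$. Here $p=(\zeta(t)-\mathbb B:E(z))/M$.

(ii) The cluster points $(z,p)$ can be chosen measurably in $t$, and every such choice is a weak solution of (1.1). There are at most countably many times $t_i$ and numbers $\nu_i>0$ such that, for almost every $t$,

$$\mathcal F(t,z(t))+K\int_0^t\|\partial_3p\|^2+\sum_{t_i\le t}\nu_i=-\int_0^t\!\!\int_\omega\partial_tf\cdot z.\tag{3.12}$$

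(iii) Suppose that $\mathbb Bk\cdot k\ne0$ for all $k\in\mathbb Z^2\setminus\{0\}$. Then the cluster point is unique for almost every $t$. Hence (3.4) and (3.11) hold for almost every $t$ along one and the same subsequence.

The proof occupies the rest of this subsection and the next two. We call a subsequence *regular at $t$* if $X^h(t)$ is bounded along it. By Fatou's lemma, regular subsequences exist for almost every $t$. Passing to a further subsequence, we always assume that Proposition 3.2(ii) holds with $t_h=t$ and that $\mathcal TX^h(t)\rightharpoonup X$. We also pass to further subsequences whenever a bounded quantity has to converge.

**Proposition 3.5.** Along a subsequence that is regular at $t$, we have $\mathcal Tp^h\rightharpoonup\chi_{Y_f}p$ with $p=(\zeta-\mathbb B:E(z))/M\in V$. Moreover, $G=G[E(z),\zeta]$ in $Y_s$, equation (3.9) holds, and for almost every $x$

$$2\int_YX:e_y(\tau)=-\partial_3p\int_Y\tau_3\qquad\forall\tau\in\mathcal W.\tag{3.13}$$

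Finally, with $\beta^h(t)=(\mathcal TX^h,\mathcal TZ^h-Z)_{L^2(\Omega\times Y)}$,

$$\int^h\chi_s\mathbb AG^h:G^h-\int_{\Omega\times Y_s}\mathbb AG:G+2\beta^h(t)\to0.\tag{3.14}$$

*Proof.* **Step 1: the pressure.** On each cube of side $h$, solve $\operatorname{div}\psi^h=p^h$ with zero boundary values except on the top face. This gives $\psi^h\in H^1(\Omega^h;\mathbb R^3)$ with

$$\operatorname{div}\psi^h=p^h,\qquad\|\nabla\psi^h\|+h^{-1}\|\psi^h\|\le C\|p^h\|.\tag{3.15}$$

Testing (2.4) with $\psi^h$, we get $(1-C\eta^h)\|p^h\|\le C(\|G^h\|+\frac\varepsilon h\|X^h\|+h)$. So $p^h$ is bounded.

The tensor $\sigma^h=h^{-2}\nabla\Phi^{-1}(P_s+P_f)$ is symmetric. By (2.1) and (2.4),

$$\int^h\sigma^h:\operatorname{sym}(\nabla\Phi^T\nabla\psi)=h^{-2}\int^hf^h\cdot\psi,\qquad\|\sigma^h-\chi_s\mathbb AG^h+p^h\mathbb I\|\to0.\tag{3.16}$$

Let $\sigma$ be the weak limit of $\mathcal T\sigma^h$.

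**Step 2: equilibrium.** For smooth $\chi'$ and $g'$, test (3.16) with

$$\psi=\varepsilon\chi'(\hat x,x_3/h,x/\varepsilon)+h\int_0^{x_3/h}g'(\hat x,s)\,ds.$$

In the limit, $\sigma$ satisfies the identity (3.8) for almost every $x$. Taking $\chi'$ supported in $Y_f$ shows that the limit pressure is constant in $Y_f$. Section 3.2 then identifies $G$, $p$ and $\int_Y\sigma$.

Next, for smooth $\theta$, take $\psi=(\theta_*-\frac{x_3}h\nabla\theta_3,\ \theta_3/h)$. By (3.4), $\operatorname{sym}(\nabla\Phi^T\nabla\psi)$ converges strongly in $L^2$ to

$$\iota\big(e(\theta_*)-x_3\nabla^2\theta_3+\nabla\mathfrak b\odot\nabla\theta_3\big)+(\nabla\mathfrak b\cdot\nabla\theta_3)\,e_3\otimes e_3.$$

The last term does not contribute, by (3.8). This proves (3.9).

**Step 3: flow in the pores.** Testing (2.4) with $\psi_\xi$ and using (3.2), we obtain

$$\Big|2\int^hX^h:\varepsilon e(\xi)-h\int^hp^h\operatorname{div}\xi\Big|\le C\eta^h\|X^h\|\,\varepsilon\|\nabla\xi\|.\tag{3.17}$$

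Choose $\xi=\varphi(\hat x,x_3/h)\tau(x/\varepsilon)$ with $\varphi\in C_c^\infty(\Omega)$ and $\tau\in\mathcal W$. In the limit,

$$2\int_{\Omega\times Y}\varphi\,X:e_y(\tau)=\int_\Omega p\,\partial_3\varphi\int_Y\tau_3 .$$

The choice $\tau=\tau_0$ shows that $p\in V$ and $K\|\partial_3p\|^2\le2\|X\|^2$. Then (3.13) follows.

**Step 4: the defect.** Test (3.16) with $\psi=u/h^2$:

$$\int^h\sigma^h:\Big(G^h+\frac{\nabla u^T\nabla u}{2h^2}\Big)=L^h .$$

The quadratic term converges strongly by (3.4). Comparing with (3.9) for $\theta=z$, and using (3.8), we find $\int^h\sigma^h:G^h\to\int_{\Omega\times Y}\sigma:G$. By (3.1) and (3.5), this means

$$\int^h\chi_s\mathbb AG^h:G^h-\int^hp^h\zeta^h\ \to\ \int_{\Omega\times Y_s}\mathbb AG:G-\int_\Omega p\,\zeta .$$

Taking $\xi=w^h(t)$ in (3.17) gives $-\int^hp^h\zeta^h=2\int^hX^h:Z^h+o(1)$. On the other hand, (3.3) with $\varphi=p$ and (3.13) with $\tau=w(t,x,\cdot)$ give

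$$-\int_\Omega p\,\zeta=-\int_\Omega\bar w\,\partial_3p=2\int_{\Omega\times Y}X:Z.$$

Together these relations prove (3.14). ∎

Proposition 3.5 gives $\partial_3\zeta=M\partial_3p-\mathbb B:\nabla^2\mathfrak b$, so $\|\partial_3\zeta(t)\|^2\le C+C\liminf\|X^h(t)\|^2$. By Fatou's lemma and (3.3), $\zeta\in L^2(0,T;V)\cap H^1(0,T;V')$. Hence $\zeta\in C([0,T];L^2(\Omega))$ and

$$\frac12\frac d{dt}\|\zeta\|^2=\int_\Omega j\,\partial_3\zeta.\tag{3.18}$$

### 3.4 Analysis of the limit energy

By (3.3), $\int_I\zeta\,dx_3=0$ and $\int_Ix_3\zeta\,dx_3=\int_I\bar w\,dx_3$. So (3.7) gives

$$\mathcal F(t,z)=\mathcal V(z)-\langle\ell(t),z\rangle+\frac{\|\zeta(t)\|^2}{2M},\tag{3.19}$$

where

$$\mathcal V(z)=\int_\Omega\mathcal Q(E(z),0),\qquad\langle\ell,z\rangle=\int_\omega f\cdot z-\frac1M\int_\Omega\bar w\;\mathbb B:\nabla^2\mathfrak b .$$

Thus $\mathcal V$ is the undrained von Kármán energy, $\ell\in H^1(0,T;H')$, and (3.9) reads $D\mathcal V(z)=\ell(t)$.

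The functional $\mathcal V$ is a continuous polynomial on $H$, and its quadratic part is coercive. The remainder is weakly continuous. Its derivative maps weakly convergent sequences to strongly convergent ones, because $H^1(\omega)\subset L^4(\omega)$ is compact. Two consequences follow:

- a bounded sequence $z_n$ for which $D\mathcal V(z_n)$ converges is precompact;
- $D^2\mathcal V(z)$ is a Fredholm operator of index zero.

We use the Łojasiewicz–Simon inequality ([21]; in this form [10, Theorem 1]). If $\mathcal G$ is analytic on a Hilbert space, $D\mathcal G(z)=0$, and $D^2\mathcal G(z)$ is Fredholm of index zero, then for some $\vartheta\in[\frac12,1)$ we have $|\mathcal G(z')-\mathcal G(z)|^\vartheta\le C\|D\mathcal G(z')\|$ for all $z'$ near $z$.

**Lemma 3.6 (chain rule).** Let $\gamma:[0,T]\to\mathbb R$ have bounded variation. Suppose that the set

$$\mathcal C(t)=\{z\in H:\ \|z\|_H\le C_0,\ \ D\mathcal V(z)=\ell(t),\ \ \mathcal V(z)-\langle\ell(t),z\rangle=\gamma(t)\}$$

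is nonempty for almost every $t$. Then, for almost every $t$, we have $\gamma'(t)=-\langle\ell'(t),z\rangle$ for *every* $z\in\mathcal C(t)$. Moreover, the measure $D\gamma$ has no Cantor part.

*Proof.* Let $z\in\mathcal C(t)$ and $z_n\in\mathcal C(t_n)$, with $t_n\to t$ and $z_n\to z$. Put $\mathcal G=\mathcal V-\ell(t)$. Then $D\mathcal G(z_n)=\ell(t_n)-\ell(t)$, and the Łojasiewicz–Simon inequality gives

$$\gamma(t_n)-\gamma(t)+\langle\ell(t_n)-\ell(t),z_n\rangle=\mathcal G(z_n)-\mathcal G(z)=O\big(\|\ell(t_n)-\ell(t)\|^{1/\vartheta}\big).\tag{3.20}$$

Call $t$ exceptional if some point $(t,z)$ of the graph of $\mathcal C$ has a neighbourhood in which all points of the graph have first coordinate $t$. Since $[0,T]\times H$ has a countable base, there are only countably many exceptional times. At any other time, every $z\in\mathcal C(t)$ admits a sequence as above with $t_n\ne t$. If $\gamma$ and $\ell$ are differentiable at $t$, we divide (3.20) by $t_n-t$ and obtain the first claim.

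Now let $t$ be any continuity point of $\gamma$, and let $t_n\to t$ with $z_n\in\mathcal C(t_n)$. A subsequence of $z_n$ converges strongly, and its limit lies in $\mathcal C(t)$. By (3.20), for almost all $t'$ close to $t$,

$$|\gamma(t')-\gamma(t)|\le(C_0+1)\|\ell(t')-\ell(t)\|.$$

Let $\mathfrak m=(1+\|\ell'\|)\,dt$. The ratio $|D\gamma((t-r,t+r))|/\mathfrak m((t-r,t+r))$ therefore has finite lower limit as $r\to0$. By Besicovitch's theorem, this ratio tends to infinity at almost every point with respect to the singular part of $D\gamma$. So the singular part is concentrated on the countably many discontinuities of $\gamma$. ∎

### 3.5 Strong convergence

**Proposition 3.7.** For every $t$, $\mathcal TZ^h(t)\to Z(t)$ strongly. Along every subsequence that is regular at $t$, the first two limits in (3.11) are strong, and $\mathcal F_*(t)=\mathcal F(t,z)$.

*Proof.* By (3.14) and lower semicontinuity, $\limsup\beta^h(t)\le0$ along every regular subsequence. So for each $\Lambda_0>0$, the function $(\beta^h)^+\mathbf 1_{\{\|X^h\|\le\Lambda_0\}}$ tends to zero pointwise in $t$. Since $|\beta^h|\le C\|X^h\|$, dominated convergence gives

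$$\limsup_{h\to0}\int_0^T(\beta^h)^+\le\frac C{\Lambda_0}\limsup_{h\to0}\int_0^T\|X^h\|^2 .$$

Letting $\Lambda_0\to\infty$ shows that the left-hand side is zero. By (3.1) and Proposition 3.2(i),

$$\frac12\|\mathcal TZ^h(t)\|^2=\int_0^t\beta^h+\int_0^t(\mathcal TX^h,Z)+o(1)\le\frac12\|Z(t)\|^2+o(1).$$

This proves the first claim.

Consequently $\beta^h(t)\to0$ along regular subsequences. Then (3.14) gives the strong convergence of the strain in the skeleton, and (2.1) gives the convergence of the energy.

For the pressure, use the field $\psi^h$ from (3.15). Lemma B.1, applied to $h^2\psi^h$, gives $\mathcal Te(\psi^h)\rightharpoonup\Psi=g'\odot e_3+e_y(\chi')$. The macroscopic part vanishes because $\psi^h\to0$. Also $\operatorname{tr}\Psi=\chi_{Y_f}p$. By (3.16) and (3.8),

$$\|p^h\|^2=\int^h\chi_s\mathbb AG^h:e(\psi^h)+o(1)\ \to\ \int_{\Omega\times Y_s}\mathbb AG:\Psi=\int_{\Omega\times Y_f}p^2 .\qquad∎$$

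*Proof of Theorem 3.4.* **Step 1: the derivative of the energy.** Put $\gamma=\mathcal F_*-\|\zeta\|^2/(2M)$. By Propositions 3.5 and 3.7, the limit $z$ of any subsequence that is regular at $t$ lies in $\mathcal C(t)$. We apply Lemma 3.6 together with (3.18) and the identity $M\partial_3p=\partial_3\zeta+\mathbb B:\nabla^2\mathfrak b$. For almost every $t$ and all such limits, we get

$$\mathcal F_*'(t)=\int_\Omega j\,\partial_3p-\int_\omega\partial_tf\cdot z.\tag{3.21}$$

Moreover, $D\mathcal F_*$ has no Cantor part.

**Step 2: Darcy's law.** Define

$$r^h(t)=\tfrac12\mathcal D^h(t)+L_1^h(t)+\frac{\|j(t)\|^2}{2K}+\mathcal F_*'(t).$$

Along a regular subsequence, (3.13) with $\tau=\tau_0$ and (3.21) give

$$r^h(t)=\big\|\mathcal TX^h+\partial_3p\;e_y(\tau_0)\big\|^2+\frac1{2K}\big\|j+K\partial_3p\big\|^2+o(1).\tag{3.22}$$

Any subsequence along which $r^h(t)$ is bounded above is regular at $t$. Hence $\liminf r^h(t)\ge0$ for almost every $t$. Since $r^h\ge-C-|\mathcal F_*'|$, the negative part of $r^h$ tends to zero in $L^1(0,T)$.

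Pass to a subsequence such that $\mathcal D^h\,dt$ converges weakly-$*$ to a measure $\nu\ge0$ on $[0,T]$, and $L_1^h$ converges weakly-$*$ in $L^\infty$ to a function $\lambda$. By (2.7), $D\mathcal F_*=-\nu-\lambda\,dt$ in $(0,T)$. By Step 1, the singular part of $\nu$ has the form $\sum_i\nu_i\delta_{t_i}$.

Let $B\subset(0,T)$ be compact and contain no $t_i$. Then $\limsup\int_B\mathcal D^h\le\nu(B)$, so

$$\limsup_{h\to0}\int_B\big(\mathcal D^h+L_1^h+\mathcal F_*'\big)\le0.$$

On the other hand, $j=2\int_Ye_y(\tau_0):\partial_tZ\,dy$ implies $\|j\|^2\le2K\|\partial_tZ\|^2$. Weak convergence of $\mathcal TX^h$ then gives

$$\liminf_{h\to0}\int_B\tfrac12\mathcal D^h\ge\int_B\frac{\|j\|^2}{2K}.$$

Subtracting, we find $\limsup\int_Br^h\le0$, and hence $r^h\to0$ in $L^1(B)$. Such sets $B$ exhaust $(0,T)$ up to a null set. So, along a further subsequence, $r^h(t)\to0$ for almost every $t$.

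For such $t$ the whole sequence is regular. By (3.22), every cluster point satisfies the third limit in (3.11) and

$$j=-K\partial_3p.\tag{3.23}$$

Together with Proposition 3.7, this proves (i).

**Step 3: the limit evolution.** The functions $z^h(t)=\int_Iu^\flat\,dx_3$ are continuous in $t$ and take values in a fixed compact subset of $L^2(\omega)$. Their cluster points thus form a measurable multifunction with nonempty compact values, which has a measurable selection.

Every selection satisfies (3.9) by Proposition 3.5, and (3.10) by (3.3) and (3.23). It has the required integrability because $j\in L^2$. Inserting (3.23) in (3.21) and integrating $D\mathcal F_*$ gives (3.12). This proves (ii).

Two cluster points at time $t$ have the same $\zeta$ and, by (3.23), the same $\partial_3p$. Hence $\mathbb B:\nabla^2(\mathfrak b_1-\mathfrak b_2)=0$. Under the hypothesis of (iii), Fourier expansion gives $\mathfrak b_1=\mathfrak b_2$. Since $\mathcal V$ is strictly convex in $\mathfrak a$, also $\mathfrak a_1=\mathfrak a_2$. ∎

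**Remark 3.8.** The hypothesis in (iii) holds when $\mathbb A$ is isotropic and the cell has cubic symmetry. The bulk effective stress is then $\mathbb CS-b\,p\,\mathbb I$, with $\mathbb C>0$. The Biot–Willis coefficient is $b=1-k^{\rm hom}/k_s\ge|Y_f|$, where $k^{\rm hom}$ and $k_s$ are the effective and the solid bulk moduli. Eliminating $g$ gives

$$\mathbb B=b\,(1-\mathbb C_{1122}/\mathbb C_{1111})\,\mathbb I_{2\times2},$$

which is positive definite.

### 3.6 Further discussions on the limit model

**Loss of convexity.** The difficulty treated in Sections 3.4 and 3.5 comes from the nonconvexity of $\mathcal V$. For smooth $\mathfrak a\neq0$, the membrane stress $\partial_A\mathcal Q(e(\mathfrak a),0)$ is nonzero and has zero mean, so it is compressive somewhere. Hence $D^2\mathcal V(s\mathfrak a,0)$ is indefinite for large $s$.

Before stability is lost, there is no ambiguity in the limit. Call a weak solution $(\bar z,\bar p)$ on $[0,T_1]$ *stable* if $\bar z\in C([0,T_1];H)$, $\bar z(0)=0$, and $D^2\mathcal V(\bar z(t))$ is coercive for every $t\le T_1$.

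**Theorem 3.9.** If a stable solution exists on $[0,T_1]$, then every limit in Theorem 3.4 coincides with it on that interval, and the whole family satisfies $z^h\to\bar z$ in $L^2((0,T_1)\times\omega)$. A stable solution exists whenever $\int_0^{T_1}\|\partial_tf\|_{L^\infty}dt$ is small, and in particular for short times.

*Proof.* Work along the subsequence of Theorem 3.4, and let $\bar\zeta,\bar\ell$ be associated with $(\bar z,\bar p)$. Let $t_0$ be the largest time such that $\zeta=\bar\zeta$ on $[0,t_0]$ and $z^h(t)\to\bar z(t)$ for almost every $t<t_0$. Suppose that $t_0<T_1$.

The point $z_0=\bar z(t_0)$ is critical for $\mathcal F(t_0,\cdot)$, and $\mathcal V$ is uniformly convex on a ball $\mathcal B\subset H$ centred at $z_0$. If $z_n\rightharpoonup z_0$ and $\limsup\mathcal V(z_n)\le\mathcal V(z_0)$, then $z_n\to z_0$ strongly, because the quadratic part of $\mathcal V$ is coercive and the remainder is weakly continuous. It follows that there are $\rho,\kappa>0$ such that the conditions

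$$\|z\|_H\le C_0,\qquad\|z-z_0\|_{L^2}\le\rho,\qquad\mathcal F(t_0,z)\le\mathcal F(t_0,z_0)+\kappa\tag{3.24}$$

imply $z\in\mathcal B$ and $\|z-z_0\|_{L^2}\le\rho/2$.

For small $s>0$, choose $t_1\in[t_0-s,t_0]$ with $z^h(t_1)\to\bar z(t_1)$ and $\mathcal F_*(t_1)=\mathcal F(t_1,\bar z(t_1))$. If $t_0=0$, take $t_1=0$. Let $t_h\in[t_1,t_0+s]$ converge to $t$, and let $z$ be a limit of $z^h(t_h)$. By (3.5), lower semicontinuity and (2.7),

$$\mathcal F(t,z)\le\liminf\mathcal F^h(t_h)\le\mathcal F(t_1,\bar z(t_1))+Cs .$$

Since $\zeta$, $\ell$ and $\bar z$ are continuous, $z$ satisfies the last inequality in (3.24) when $s$ is small. Therefore, for small $h$, the continuous curve $z^h$ cannot reach the $L^2$-sphere of radius $\rho$ around $z_0$ during $[t_1,t_0+s]$. So all cluster points on this interval lie in $\mathcal B$, and we may assume that $\bar z$ does too.

Uniform convexity now gives $\|z-\bar z\|_H\le C\|\ell-\bar\ell\|\le C\|\zeta-\bar\zeta\|$. By (3.10),

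$$\frac12\frac d{dt}\|\zeta-\bar\zeta\|^2=-\frac KM\int_\Omega\big(\partial_3(\zeta-\bar\zeta)+\mathbb B:\nabla^2(\mathfrak b-\bar{\mathfrak b})\big)\,\partial_3(\zeta-\bar\zeta)\le C\|\zeta-\bar\zeta\|^2 .$$

Gronwall's lemma yields $\zeta=\bar\zeta$ and $z=\bar z$ up to time $t_0+s$, a contradiction. Since the limit does not depend on the subsequence, the whole family converges.

Finally, for small loads $C_0$ is small by Proposition 2.4, so $\mathcal V$ is uniformly convex on $\{\|z\|_H\le C_0\}$. Then $z(t)$ is a Lipschitz function of $\ell(t)$ and has a continuous representative, which is stable. ∎

**Scope.** The restriction $\varepsilon\gg h^{5/3}$ is used only to construct the solutions and to prove $\eta^h\to0$. Section 3 applies to any $\varepsilon\ll h$ for which this is known. We have not treated inertia, the layered microstructures of [7], or non-periodic lateral boundary conditions. We also do not describe the fast transitions at the times $t_i$. Large in-plane loads, which require an additional stability condition in [16], are controlled here by periodicity.

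## Appendix A. The linear problem at the pore scale

Let $D^0$ be the slab of Section 2.1 in pore units, with thickness $6$ and horizontal period $6$. Consider, on $[0,T_1]$,

$$\begin{aligned}
&-\operatorname{div}\mathbb Ae(u)+u=F_1\ \text{ in }D^0_s,&&\mathbb Ae(u)e_3=g_1\ \text{ on the faces},\\
&-\operatorname{div}(2e(v)-\pi\mathbb I)+v=F_2\ \text{ in }D^0_f,&&\operatorname{div}v=F_3\ \text{ in }D_f^0,\\
&(2e(v)-\pi\mathbb I-\mathbb Ae(u))n=g_2\ \text{ on }\Gamma^0,&&\partial_tu=v\ \text{ on }\Gamma^0,\qquad u(0)=0 .
\end{aligned}\tag{A.1}$$

Put $\mathfrak d_s=\|F_1\|_{H^1}+\|g_1\|_{H^{3/2}}$ and $\mathfrak d=\mathfrak d_s+\|F_2\|_{H^1}+\|F_3\|_{H^2}+\|g_2\|_{H^{3/2}}$.

**Lemma A.1.** There are $c_0,C>0$, independent of $T_1$, such that with

$$\langle\!\langle a\rangle\!\rangle^2=\sup_{t\le T_1}\int_0^te^{-c_0(t-s)}a(s)^2\,ds,$$

every classical solution of (A.1) satisfies

$$\sup_t\|u\|_{H^3}+\big\langle\!\big\langle\|v\|_{H^3}+\|\pi\|_{H^2}\big\rangle\!\big\rangle\le C\Big(\sup_t\mathfrak d_s+\langle\!\langle\mathfrak d\rangle\!\rangle+\sup_t\|u\|_{H^1}\Big).$$

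*Proof.* Write $|\cdot|_r$ for the norm of $H^r(\Gamma^0)$, and put $\varphi=u|_{\Gamma^0}$. The Dirichlet problem in the solid and the traction problem in the fluid are coercive and elliptic. By [1],

$$\|u\|_{H^3}\le C(|\varphi|_{5/2}+\mathfrak d_s),\qquad\|v\|_{H^3}+\|\pi\|_{H^2}\le C(|\varphi|_{5/2}+\mathfrak d).\tag{A.2}$$

Let $\Lambda$ be the Dirichlet-to-traction map of the homogeneous solid problem. Let $\mathcal N$ be the traction-to-velocity map of the homogeneous fluid problem. Each is defined with the outer normal of its own phase. These are symmetric classical pseudodifferential operators on $\Gamma^0$, of orders $1$ and $-1$ respectively [15]. By linearity,

$$\partial_t\varphi=-\mathcal N\Lambda\varphi+\varrho,\qquad|\varrho|_{5/2}\le C\mathfrak d .$$

Korn's inequality shows that $\langle\Lambda\psi,\psi\rangle$ is equivalent to $|\psi|_{1/2}^2$. For the homogeneous fluid solution $(v',\pi')$ with traction $g$, it gives $\langle g,\mathcal Ng\rangle\ge c\|v'\|_{H^1}^2$. The oscillation of $\pi'$ is bounded in $L^2$ by $C\|v'\|_{H^1}$. Its mean is bounded by $C(\|v'\|_{H^1}+|\langle g,n\rangle|)$, as one sees by testing with a smooth extension of $n$. Hence

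$$\langle g,\mathcal Ng\rangle\ge c|g|_{-1/2}^2-C|g|_{-3/2}^2 .$$

Put $\psi=(1-\Delta_{\Gamma^0})\varphi$. The principal symbol of the Laplacian is scalar, so its commutator with $\mathcal N\Lambda$ has order $1$. Therefore

$$\frac12\frac d{dt}\langle\Lambda\psi,\psi\rangle\le-\langle\Lambda\psi,\mathcal N\Lambda\psi\rangle+C|\psi|_{1/2}\big(|\varphi|_{3/2}+\mathfrak d\big).$$

The two coercivity estimates and interpolation give

$$\frac d{dt}\langle\Lambda\psi,\psi\rangle+c_0\langle\Lambda\psi,\psi\rangle\le C\big(|\varphi|_{1/2}^2+\mathfrak d^2\big).$$

Thus $\sup_t|\varphi|_{5/2}\le C(\langle\!\langle\mathfrak d\rangle\!\rangle+\sup_t\|u\|_{H^1})$, and (A.2) completes the proof. ∎

## Appendix B. Auxiliary claims on two-scale convergence

The following facts are contained in [7, Appendices A and B, and the proof of Theorem 3.1].

**Lemma B.1.** (i) For $\psi\in H^1(\Omega^h;\mathbb R^3)$ we have $\|\psi^\flat\|_{H^1(\Omega)}\le Ch^{-2}\|e(\psi)\|$.

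(ii) Let $\varepsilon/h\to0$ and let $h^{-2}\|e(\psi^h)\|$ be bounded. Then, along a subsequence, $(\psi^h)^\flat\rightharpoonup(\mathfrak a-x_3\nabla\mathfrak b,\mathfrak b)$ in $H^1(\Omega)$ with $(\mathfrak a,\mathfrak b)\in H$, and

$$h^{-2}\mathcal Te(\psi^h)\rightharpoonup\iota\big(e(\mathfrak a)-x_3\nabla^2\mathfrak b\big)+g\odot e_3+e_y(\chi)$$

for some $g\in L^2(\Omega;\mathbb R^3)$ and $\chi\in L^2(\Omega;H^1(\mathcal Y;\mathbb R^3))$.

(iii) If $\varepsilon/h\to0$ and $\|w^h\|+\varepsilon\|\nabla w^h\|$ is bounded, then every weak limit of $\mathcal Tw^h$ in $L^2(\Omega;H^1(Y))$ is periodic in $y$. The same holds for time-dependent fields.

## References

1. S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, *Comm. Pure Appl. Math.* 17 (1964).
2. V. Agostiniani, R. Rossi, Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case, *J. Differential Equations* 263 (2017).
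3. V. Agostiniani, R. Rossi, G. Savaré, Singularly perturbed gradient flows and evolution of critical points in infinite dimensions, arXiv:2603.17458.
4. G. Avalos, G. Richard, J. T. Webster, Semigroup solutions for a multilayered filtration system, arXiv:2602.01403.
5. R. Badal, M. Friedrich, L. Machill, Derivation of a von Kármán plate theory for thermoviscoelastic solids, arXiv:2312.07196.
6. B. Benešová, M. Kampschulte, S. Schwarzacher, Variational methods for fluid-structure interaction and porous media, arXiv:2101.09578.
7. M. Bužančić, P. Hernández-Llanos, I. Velčić, J. Žubrinić, Poroelastic plate model obtained by simultaneous homogenization and dimension reduction, arXiv:2403.16220.
8. G. Cederbaum, L. P. Li, K. Schulgasser, *Poroelastic Structures*, Elsevier, 2000.
9. T. Clopeau, J. L. Ferrín, R. P. Gilbert, A. Mikelić, Homogenizing the acoustic properties of the seabed, Part II, *Math. Comput. Modelling* 33 (2001).
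10. P. M. N. Feehan, M. Maridakis, Łojasiewicz–Simon gradient inequalities for analytic and Morse–Bott functions on Banach spaces, *J. Reine Angew. Math.* 765 (2020).
11. M. Friedrich, M. Kružík, Derivation of von Kármán plate theory in the framework of three-dimensional viscoelasticity, *Arch. Ration. Mech. Anal.* 238 (2020).
12. G. Friesecke, R. D. James, S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002).
13. G. Friesecke, R. D. James, S. Müller, A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence, *Arch. Ration. Mech. Anal.* 180 (2006).
14. M. Gahn, Derivation of a Biot-plate-system for a thin poroelastic layer, arXiv:2403.04392.
15. G. Grubb, Boundary problems for systems of partial differential operators of mixed order, *J. Funct. Anal.* 26 (1977).
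16. M. Lecumberry, S. Müller, Stability of slender bodies under compression and validity of the von Kármán theory, *Arch. Ration. Mech. Anal.* 193 (2009).
17. A. Marciniak-Czochra, A. Mikelić, A rigorous derivation of the equations for the clamped Biot–Kirchhoff–Love poroelastic plate, *Arch. Ration. Mech. Anal.* 215 (2015).
18. S. Müller, M. R. Pakzad, Convergence of equilibria of thin elastic plates: the von Kármán case, *Comm. Partial Differential Equations* 33 (2008).
19. S. Neukamm, I. Velčić, Derivation of a homogenized von-Kármán plate theory from 3D nonlinear elasticity, *Math. Models Methods Appl. Sci.* 23 (2013).
20. E. Sandier, S. Serfaty, Gamma-convergence of gradient flows with applications to Ginzburg–Landau, *Comm. Pure Appl. Math.* 57 (2004).
21. L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, *Ann. of Math.* 118 (1983).
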